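\documentclass[preprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\Jz}{\mathcal{J}_0}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Superfluidity of kinetically driven bosons at high density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-Hubbard ring whose hopping oscillates rapidly around zero has a flat band. The evidence for its superfluidity has come from exact diagonalization of small systems. We prove that at high density $n$ it shows both the Hess-Fairbank effect and metastable supercurrents, also in the presence of a weak link. The main tool is a lower bound on the energy that is uniform in the ring size $L$. It shows that, in the thermodynamic limit, the correlation energy per site is of order $n^{2/3}$ and the bosons gather within $O(n^{-1/3})$ of the momenta $\pm\pi/2$. For fixed $L$ we obtain the current-flux relation in closed form. In a clean ring it is close to a square wave whose height does not decay with $L$. Current-carrying states survive for times exponential in the particle number. Near zero flux, where all Bogoliubov frequencies vanish, the low-lying spectrum converges to two copies of that of an explicit quartic oscillator.
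\end{abstract}

\maketitle

\section{Introduction}

Bosons in a flat band can move only because they interact. Whether they can flow without friction is usually studied in multiband lattices, within Bogoliubov theory \cite{Julku,Huhtinen}. Pieplow, Sols and Creffield found a way to flatten a single band: they modulated the hopping of the Bose-Hubbard chain with zero time average \cite{P18}. The result is the kinetically driven Bose-Hubbard (KDBH) model.

On small rings, and for strong enough driving, its ground state is a cat-like superposition of condensates at the momenta $\pm\pi/2$ \cite{P19,M21}. A Bogoliubov expansion around either condensate fails, because every quasiparticle has zero energy. Reference \cite{P19} therefore used a pairing model that becomes exact at infinite driving amplitude.

Mateos, Creffield and Sols tested the superfluidity of the model with up to eight bosons on eight sites \cite{MCS}. They found a roughly sinusoidal current-flux relation that withstands a weak link, equal currents in the two cat branches, an unexplained density dependence, and signs of an acoustic mode. They computed the lifetime against current reversal only for the undriven model. Later work on spectral statistics reached twelve bosons on twelve sites \cite{M24}. We know of no controlled many-particle theory at finite driving amplitude.

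Here we give such a theory at high density $n$, for every nonzero driving amplitude. It has four parts.
\begin{enumerate}
\item Uniformly in the ring size $L$, the correlation energy per site is of order $n^{2/3}$ and the momentum distribution concentrates at $\pm\pi/2$ (Theorem \ref{th:bulk}).
\item The Hess-Fairbank effect holds for all $L$ up to order $n^{1/3}$ (Theorem \ref{th:HF}). At fixed $L$ the current is obtained in closed form, including the effect of a weak link (Theorem \ref{th:current}).
\item Near zero flux a quartic oscillator replaces the Bogoliubov Hamiltonian (Theorem \ref{th:quartic}).
\item Supercurrents have an exponentially long lifetime in the presence of a weak link of fixed strength (Theorem \ref{th:life}).
\end{enumerate}

Several of the ideas have precedents. The selection of $\pm\pi/2$ is an instance of order from disorder \cite{DS}. Our treatment of nondegenerate condensates adapts the excitation representation of Refs.~\cite{LNSS,NS} and Agmon's decay estimate \cite{Agmon}. The exponent $2/3$ occurs in the critical Lipkin-Meshkov-Glick model \cite{DV} and in the number variance of optimally squeezed light \cite{BS}. Quartic potentials that confine only through zero-point motion go back to Simon \cite{Simon}. Deleporte derived a quartic model operator at crossings of classical minima \cite{Del}, which is the closest analogue of Theorem \ref{th:quartic}. That work concerns a fixed number of degrees of freedom, whereas our central estimate is uniform in their number.

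Sections \ref{sec:def} and \ref{sec:model} fix the definitions and the model. The central estimate is derived in section \ref{sec:rigid}. It is applied to the Hess-Fairbank effect in section \ref{sec:HF}, and section \ref{sec:meta} treats supercurrents. Section \ref{sec:concl} summarizes the results and their limits.

\section{Definitions of superfluidity}\label{sec:def}

Like Ref.~\cite{MCS}, we use Leggett's two criteria \cite{Leggett}. The \emph{Hess-Fairbank effect} is an equilibrium property: the ground-state energy $E(\Phi)$ depends on the flux $\Phi$ through the ring, so that the ground state carries a current $\partial E/\partial\Phi$. A \emph{metastable supercurrent} is a current that persists for a long time at zero flux, even though an impurity breaks momentum conservation.

\section{The impurity model}\label{sec:model}

\subsection{Effective Hamiltonian and current operator}

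We place $N=nL$ bosons on a ring of $L$ sites. The size $L$ is a multiple of 4, so that $\pm\pi/2$ are allowed momenta, and $n$ need not be an integer. The driven Hamiltonian is
\begin{equation}
\mathcal H(t)=-J\cos(\omega t)\sum_{x,y}a_x^\dagger K_{xy}a_y+\frac U2\sum_x n_x(n_x-1),
\end{equation}
with $U>0$ and $\hbar=1$. The nonzero entries of $K$ are $K_{x+1,x}=K_{x,x+1}^*=(1-\varepsilon\delta_{xr})e^{i\phi}$. Thus $\Phi=L\phi$ is the flux and $\varepsilon\ge0$ is the strength of a weak link. With $a_x=L^{-1/2}\sum_ke^{-ikx}a_k$, the clean matrix $K$ has eigenvalues $2\cos(k+\phi)$.

In the interaction picture the annihilation operators become $a(s)=e^{isK}a$, where $s=\kappa\sin\omega t$ and $\kappa=J/\omega>0$. As in Ref.~\cite{MCS}, we first let $\omega\to\infty$ at fixed $\kappa$. The interaction is then averaged over $s$ with the measure
\begin{equation}
d\mu(s)=\frac{ds}{\pi\sqrt{\kappa^2-s^2}},\qquad \int e^{is\Omega}d\mu(s)=\Jz(\kappa\Omega),
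\end{equation}
where $\Jz$ is the Bessel function. Put $D_x(s)=a_x^\dagger(s)a_x(s)-n$. Since $\sum_xD_x(s)=0$, the effective Hamiltonian is
\begin{equation}\label{H}
H=\frac U2\left[L(n^2-n)+W\right],\qquad W=\int d\mu(s)\sum_xD_x(s)^2 .
\end{equation}
This is the KDBH Hamiltonian, to all orders in $\varepsilon$. The current operator is $I=L^{-1}\partial_\phi H$. We denote the lowest eigenvalue of $W$ by $\W$ and call it the correlation energy.

The map $\Pi:a_x\to(-1)^xa_x$ reverses the sign of $K$, and hence of $s$. It commutes with $H$ and $I$ and shifts every momentum by $\pi$. Two branches related by $\Pi$ therefore carry exactly the same current.

Until section \ref{sec:cpr}, the positive constants $c,C,n_0,\varepsilon_0$ depend only on $\kappa$, and we assume $n\ge n_0$. The values of $c$ and $C$ may change from line to line.

\subsection{Effect of the weak link}

Let $W_\varepsilon$ and $W_0$ be the operators with and without the impurity. In every normalized state,
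\begin{equation}\label{imp}
\left|\av{W_\varepsilon}^{1/2}-\av{W_0}^{1/2}\right|\le C\varepsilon\left(n+\av{W_0}^{1/2}\right).
\end{equation}

To see this, note that the absolute row and column sums of $K$ are at most 2. By Duhamel's formula, the absolute values of the entries of $e^{isK_\varepsilon}e^{-isK_0}-1$ sum to at most $C\varepsilon$. The change in $D_x(s)$ is therefore a combination of clean operators $a_y^\dagger(s)a_{y'}(s)$, and the absolute coefficients, summed over $x,y,y'$, total at most $C\varepsilon$. Each of these operators obeys
\[
\|a_y^\dagger(s)a_{y'}(s)\psi\|\le 1+n+\Big(\sum_x\|D_x(s)\psi\|^2\Big)^{1/2},
\]
with the clean $D_x(s)$. The triangle inequality in $L^2(\mu)$ gives \eqref{imp}.

\section{Phase rigidity from correlations}\label{sec:rigid}

Equation \eqref{H} penalizes density fluctuations at every $s$. Densities at different $s$ do not commute, and we show that this forces the phase to be rigid. In this section $\varepsilon=0$.

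We write $\E$ for the average over fields $z\in\mathbb C^L$ with the Husimi distribution $\pi^{-L}|\langle z|\psi\rangle|^2$, where $|z\rangle$ is a coherent state. Integrating over phases gives a useful rule, valid in any orthonormal basis of modes. To sample the $|z_i|^2$, first draw the occupations $n_i$ with their quantum probabilities. Then draw independent gamma variables with mean and variance $n_i+1$. We call this the \emph{gamma rule}.

\subsection{Two modes}

Let $a_f$ and $a_{f'}$ be normalized linear combinations of the $a_x$, and let $z_f,z_{f'}$ be the same combinations of the $z_x$. Put $A=a_f^\dagger a_f-n$ and $A'=a_{f'}^\dagger a_{f'}-n$.

\begin{lemma}\label{lem:two}
Suppose that the overlap $G=[a_{f'},a_f^\dagger]$ is real and that $G^2$ and $1-G^2$ are at least $\gamma>0$. Then, in every state,
\begin{equation}
n^{2/3}+\E\Big[\big||z_f|^2-n\big|+\big||z_{f'}|^2-n\big|+\big|\imag z_f^*z_{f'}\big|\Big]\le C_\gamma\av{A^2+A'^2}.
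\end{equation}
\end{lemma}

\emph{Proof.} Write $a_f,a_{f'}=\sqrt{(1+G)/2}\,a_1\pm\sqrt{(1-G)/2}\,a_2$ with orthonormal modes $a_1,a_2$. These carry a spin $S=(n_1+n_2)/2$, with $S_1=(n_1-n_2)/2$ and $S_2+iS_3=a_1^\dagger a_2$. In each spin sector,
\begin{equation}\label{LMG}
A^2+A'^2=2G^2(S_1-\nu)^2+2(1-G^2)S_2^2\ge2\gamma T,
\end{equation}
where $\nu=(n-S)/G$ and $T=(S_1-\nu)^2+S_2^2$. We claim that for large $S$ and all real $\nu$,
\begin{equation}\label{T}
T\ge c\,(|S_3|+S^{2/3}).
\end{equation}
By symmetry we may take $\nu\ge0$. For $\nu>2S$ the claim follows from $T\ge S^2$, so let $\nu\le2S$.

With $S_\pm=S_1\pm iS_2$ we have
\begin{equation}\label{fact}
T\mp S_3=(S_\mp-\nu)(S_\pm-\nu)\ge0 .
\end{equation}
In the basis $S_3=j$, the matrix $T$ is tridiagonal. Its off-diagonal entries are $-\nu t_j$, where $t_j^2=S(S+1)-j(j+1)$, and they are at most $3S^2$ in modulus. Let $\chi_+=\sin\vartheta_j$ and $\chi_-=\cos\vartheta_j$, where $\vartheta_j$ rises linearly from $0$ at $j=-M$ to $\pi/2$ at $j=M$ and is constant outside. The matrix $\sum_\pm\chi_\pm T\chi_\pm$ differs from $T$ only by factors $\cos(\vartheta_{j+1}-\vartheta_j)$ off the diagonal, hence by at most $2S^2/M^2$ in norm. By \eqref{fact}, it is at least $(\chi_+^2-\chi_-^2)S_3\ge|S_3|-M$. The choice $M=S^{2/3}$ gives
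\begin{equation}\label{T1}
T\ge|S_3|-3S^{2/3}.
\end{equation}

Adding the two identities \eqref{fact} gives, for a unit vector $\psi$,
\[
2\av T=\sum_j\left(|t_j\psi_j-\nu\psi_{j+1}|^2+|t_j\psi_{j+1}-\nu\psi_j|^2\right)\ge\frac12\sum_jt_j^2|\psi_j-\psi_{j+1}|^2 .
\]
For $|j|\le S/2$ we have $t_j^2\ge3S^2/4$. By the Cauchy-Schwarz inequality, the total variation of $|\psi_j|^2$ on that range is at most $5\av T^{1/2}/S$. Its minimum there is at most $2/S$. Hence $|\psi_j|^2\le(5\av T^{1/2}+2)/S$ on the whole range.

If $\av T\le S^{2/3}$, then \eqref{T1} puts at least half of the weight on $|j|\le8S^{2/3}$. This requires $1/2\le17S^{-1/3}(5\av T^{1/2}+2)$. So $T\ge cS^{2/3}$ for large $S$, and with \eqref{T1} this proves \eqref{T}.

We use \eqref{T} in the sectors $S\ge n/4$. In the others, $A+A'\le-n$ and so $A^2+A'^2\ge n^2/2$. In all sectors, therefore,
\[
A^2+A'^2\ge c_\gamma\,(n^{2/3}+S^{2/3}+|S_3|).
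\]
Finally, $|\imag z_f^*z_{f'}|\le|\imag z_1^*z_2|$. The gamma rule, applied to the two modes that diagonalize $S_3$, gives $\E|\imag z_1^*z_2|\le\av{|S_3|+\tfrac12\sqrt{2S+2}}$. It also gives $\E||z_f|^2-n|\le C(\av{A^2}+\sqrt n)$, and likewise for $f'$. The lemma follows. $\square$

\subsection{The ring}

For a field $w_x=|w_x|e^{i\theta_x}$, define the bond phases $\beta_x=e^{i(\theta_{x+1}-\theta_x-\phi)}$ and
\begin{equation}
\mathcal D(w)=\sum_x\Big[\big||w_x|^2-n\big|+n|1+\beta_{x-1}\beta_x|+n|\re\beta_x|\Big].
\end{equation}
This vanishes only if the density is uniform and the bond phases are all $i$ or all $-i$. We also introduce the depletions
\[
m_k=N-n_k,\qquad m_*=\min(m_{\pi/2},m_{-\pi/2}).
\]

\begin{lemma}\label{lem:ring}
Let $|\Phi|\le\pi$. For every $L$ and every $N$-particle state there is an $s$ such that
\begin{equation}\label{master}
Ln^{2/3}+\E\,\mathcal D(e^{isK}z)\le C\av W .
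\end{equation}
Moreover,
\begin{equation}\label{cons}
\av W\ge cn|\Phi|,\qquad \av W\ge cn\,\big\langle\sqrt{m_*/N}\big\rangle .
\end{equation}
\end{lemma}

\emph{Proof.} Let $\tau=\min(\kappa,1/5)$. The density of $\mu$ is at least $1/\pi\kappa$. So there is an $s\in[-\kappa,\kappa-\tau]$ with
\[
\sum_x\av{D_x(s)^2+D_x(s+\tau)^2}\le2\pi\av W .
\]
Put $w=e^{isK}z$ and $w'=e^{i\tau K}w$.

We apply Lemma \ref{lem:two} to two families of pairs. The first consists of $a_x(s)$ and $a_x(s+\tau)$. Their overlap is $(\cos\tau K)_{xx}$, which lies between $1-\tau^2$ and $1-\tau^2+\tau^4/3$.

For the second, the power series gives $(e^{i\tau K})_{x+1,x}=i\tau e^{i\phi}\zeta$ with $|\zeta-1|<0.1$. Only paths that wind around the ring contribute to $\imag\zeta$, and a path of length $l$ winds at most $(l+1)/L$ times. Hence $\eta=\arg\zeta$ obeys $|\eta|\le C|\Phi|/L$. With $\varsigma=-ie^{-i\phi-i\eta}$, the modes $a_x(s)$ and $\varsigma a_{x+1}(s+\tau)$ have the real overlap $\tau|\zeta|$.

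Summing over $x$, we obtain $Ln^{2/3}+\E\,\Xi\le C\av W$, where
\[
\Xi=\sum_x\Big[\big||w_x|^2-n\big|+\big||w'_x|^2-n\big|+|\imag w_x^*w'_x|+|\imag\varsigma w_x^*w'_{x+1}|\Big].
\]
It remains to prove the pointwise inequality $\mathcal D(w)\le C\Xi$.

Let $u$ and $u'$ have the phases of $w$ and $w'$ and the constant modulus $\sqrt n$. Then $\sqrt n\|w-u\|_1$ and $\sqrt n\|w'-u'\|_1$ are at most $\Xi$. Replacing $w,w'$ by $u,u'$ changes the last two sums in $\Xi$ by at most $2\Xi$. The field $u''=e^{i\tau K}u$ satisfies $\sqrt n\|u''-u'\|_1\le C\Xi$.

It also satisfies $|u''_x-u_x|\le(e^{2\tau}-1)\sqrt n<\sqrt n/2$. The ratio $\varrho=u_x''/u_x$ thus has positive real part, so $|\varrho-1|\le||\varrho|-1|+2|\imag\varrho|$. Comparing $u''$ with $u'$ on the right-hand side and summing over $x$ gives
\begin{equation}\label{uu}
\sqrt n\,\|u''-u\|_1+\sqrt n\,\|u'-u\|_1\le C\Xi .
\end{equation}

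Now $e^{i\tau K}-1=i\tau(1+B)K$, where $B$ has norm less than $1/4$ on $\ell^1$. Therefore $\sqrt n\|Ku\|_1\le C\Xi$. Since $(Ku)_x=(\beta_{x-1}^*+\beta_x)u_x$, this bounds the second term of $\mathcal D$.

Because $L/2$ is even, the product of $-\beta_{x-1}\beta_x$ over odd $x$ equals $e^{-i\Phi}$. Consequently
\begin{equation}\label{hol}
2|\sin(\Phi/2)|\le\sum_x|1+\beta_{x-1}\beta_x| ,
\end{equation}
and in particular $nL|\eta|\le C\Xi$. By \eqref{uu} we may replace $u'$ by $u$ in the last sum of $\Xi$, whose terms become $n|\re(e^{-i\eta}\beta_x)|$. This bounds the third term of $\mathcal D$ and proves \eqref{master}. The first inequality in \eqref{cons} follows from \eqref{hol}.

For the second, follow the phase of $u$ along each sublattice and across one bond. With \eqref{hol}, this gives $\max_x|u_x-(\pm i)^xu_0|\le C\mathcal D/\sqrt n$ for one choice of sign. So $w$ lies within Euclidean distance $C\sqrt{L/n}\,\mathcal D$ of a multiple of one of the modes $\pm\pi/2$. The same is true of $z$.

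Given the momentum occupations, the squared distance of $z$ from the mode $k$ is a gamma variable of mean $m_k+L-1$. Its square root differs from $\sqrt{m_k+L-1}$ by at most 1 on average. Hence $\av{\sqrt{m_*}}\le2+C\sqrt{L/n}\,\av W$. The term 2 is absorbed because $\av W\ge cLn^{2/3}$. $\square$

\subsection{Ground state in the thermodynamic limit}

\begin{theorem}\label{th:bulk}
Let $\Phi=\varepsilon=0$. For all $L$ and all $n\ge n_0$:

(a) $cLn^{2/3}\le\W\le CLn^{2/3}$.

(b) In every ground state, the mean fraction of bosons with momentum farther than $k_0$ from both $\pm\pi/2$ is at most $Cn^{-1/3}/k_0$.

(c) In every ground state, $\av{\max(n_{\pi/2},n_{-\pi/2})}\ge N(1-CLn^{-1/3})$.
\end{theorem}

Parts (a) and (b) hold in the limit $L\to\infty$ at fixed density. By \eqref{imp} and the proof below, in that limit they also hold with a weak link $\varepsilon\le\varepsilon_0$. Part (c) establishes the cat structure for $L\ll n^{1/3}$. A ground state of definite $\Pi$ is an equal-weight superposition of two branches, each with nearly all bosons in one mode.

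\emph{Proof.} The lower bound in (a) is part of \eqref{master}. For the upper bound, write $\tilde a_x=i^xa_x=X_x+iY_x$ with Hermitian $X_x,Y_x$. Then
\begin{equation}\label{R}
\tilde a(s)=R(s)\tilde a,\qquad R(s)=e^{s\nabla},\qquad(\nabla y)_x=y_{x+1}-y_{x-1}.
\end{equation}
The matrix $R(s)$ is real and orthogonal, and it fixes constant vectors. The squeezed product state with wave function $\exp[-4n^{1/3}\sum_x(X_x-\alpha)^2]$ is therefore invariant under it. In this state $\av{D_x(s)^2}$ does not depend on $s$.

The variances of $X_x$ and $Y_x$ are $n^{-1/3}/16$ and $n^{1/3}$. For $\alpha^2\le2n$, the standard deviation of $n_x=X_x^2+Y_x^2-1/2$ is thus at most $C_1n^{1/3}$, with $C_1$ a numerical constant. Choose $\alpha$ so that $\av{n_x}=n+C_1n^{1/3}$. Then $\av{D_x(s)^2}\le2C_1^2n^{2/3}$. By Chebyshev's inequality, the particle number $N'$ is at least $N$ with probability at least $3/4$. Hence some sector $N'\ge N$ has
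\begin{equation}\label{sector}
\W_{N'}+(N'-N)^2/L\le3C_1^2Ln^{2/3},
\end{equation}
where $\W_{N'}$ is the correlation energy of $N'$ bosons.

Since $H$ is a pure two-body operator, tracing out particles shows that
\[
\frac{2E_N}{UN(N-1)}=\frac1L+\frac{\W_N-(1-1/L)N}{N(N-1)}
\]
is nondecreasing in $N$. It follows that $\W_N\le\W_{N'}+N'-N$. With \eqref{sector}, this proves (a).

For (b), we use $\|w-u\|_2^2\le\mathcal D$ and $\sum_x|u_{x+2j}-(-1)^ju_x|^2\le2j\mathcal D$. By Parseval's identity, \eqref{master} and (a),
\[
4\sum_k\av{n_k}\sin^2[j(k-\pi/2)]\le\E\sum_x|w_{x+2j}-(-1)^jw_x|^2\le CjLn^{2/3}.
\]
Average over $1\le j\le\lceil\pi/k_0\rceil$. The averaged squared sine is at least $1/4$ for the momenta in question, which gives (b). Part (c) follows from (a) and \eqref{cons}, since $m_*/N\le\sqrt{m_*/N}$. $\square$

\section{Hess-Fairbank effect}\label{sec:HF}

\subsection{Dependence on the ring size}

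\begin{theorem}\label{th:HF}
For all $L$, $n\ge n_0$, $\varepsilon\le\varepsilon_0$ and $|\Phi|\le\pi$,
\begin{equation}
E(\Phi)-E(0)\ge U\left(cn|\Phi|-CLn^{2/3}-C\varepsilon^2n^2\right).
\end{equation}
\end{theorem}

\emph{Proof.} For small $\varepsilon$, Eq.~\eqref{imp} bounds each of $\av{W_\varepsilon}$ and $\av{W_0}$ by a constant times the other, plus $C\varepsilon^2n^2$. Use \eqref{cons} at flux $\Phi$ and Theorem \ref{th:bulk}(a) at zero flux. $\square$

The current averaged over fluxes between $0$ and $\Phi$ is $[E(\Phi)-E(0)]/\Phi$. Its magnitude is thus at least of order $Un$ once $|\Phi|$ exceeds a constant times $Ln^{-1/3}+\varepsilon^2n$. In an ordinary superfluid ring the corresponding current falls off as $1/L$.

\subsection{Current-flux relation}\label{sec:cpr}

From now on $L$ is fixed, and constants may also depend on $L$ and on the flux. We call a momentum $k$ \emph{regular} if $p=k+\phi$ has $\cos p\ne0$. All momenta are regular when $\Phi\notin2\pi\mathbb Z$. At zero flux, all are regular except $\pm\pi/2$.

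For allowed momenta $q\neq0$ define
\begin{gather*}
\Omega_\pm=-4\sin\tfrac q2\,\sin(p\pm\tfrac q2),\qquad A_\pm=\Jz(\kappa\Omega_\pm),\\
\lambda_q=\Jz(8\kappa\cos p\,\sin^2\tfrac q2),\qquad
\Gamma_q=1-\frac{A_+^2+A_-^2-2\lambda_qA_+A_-}{1-\lambda_q^2}.
\end{gather*}
For regular $k$ we have $|\lambda_q|<1$. The energy is governed by $\Sigma(p)=\sigma(p)+\varepsilon^2n\,g(p)$, with
\begin{equation}\label{Sigma}
\sigma(p)=\sum_{q\ne0}\sqrt{1-\lambda_q^2},\qquad
g(p)=\frac{64}{L}\sum_{q\ne0}\sin^2\tfrac q2\,\sin^2q\;\frac{\Gamma_q}{\Omega_+^2\Omega_-^2}.
\end{equation}
The singularities at $\Omega_\pm=0$ are removable, as the proof shows.

Let $\Sk$ be the subspace with $m_k\le N/4$, and let $\Psi_k$ minimize the energy within it. Errors are measured by $\Lambda=1+\varepsilon^2N$ and $\delta=\varepsilon+N^{-1/2}$.

\begin{theorem}\label{th:current}
Let $k$ be regular, $\varepsilon\le\varepsilon_0$ and $N$ large. In the state $\Psi_k$,
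\begin{equation}\label{WI}
\av W=n\left[\Sigma(p)+O(\delta\Lambda)\right],\qquad
\av I=\frac{Un}{2L}\left[\Sigma'(p)+O(\delta^{1/2}\Lambda)\right].
\end{equation}
If $\Phi\notin2\pi\mathbb Z$, then $\W=n[\min_k\Sigma(k+\phi)+O(\delta\Lambda)]$. If, in addition, one pair $k,k+\pi$ has a value of $\Sigma$ lower than all others by $c\Lambda$, then \eqref{WI} gives the current of every ground state.
\end{theorem}

\emph{Proof.} \emph{Step 1: mean-field minima.} For $\varepsilon=0$ and $z(s)=e^{isK}z$, let
\[
\mathcal F(z)=\int d\mu\sum_x\left(|z_x(s)|^2-\|z\|_2^2/L\right)^2 .
\]
If $\mathcal F(z)=0$ and $z\ne0$, the moduli $|z_x(s)|$ are constant. The equation $\partial_sz_x=i(\beta_{x-1}^*+\beta_x)z_x$ then makes $\imag\beta_x$ independent of $x$. It is also independent of $s$, because $\sum_xz_x^*z_{x+1}$ is conserved. So each $\beta_x$ can take at most two values, and by continuity it is constant in $s$.

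It follows that $\partial_s\theta_x=\re(\beta_{x-1}+\beta_x)$ is independent of $x$. If this common value is nonzero, all $\beta_x$ coincide and $z$ is a plane wave. If it is zero, then $Kz=0$ and $z$ contains no regular mode.

At a regular plane wave, the transverse Hessian of $\mathcal F$ is proportional to the quadratic form in \eqref{bog} below. It is positive definite because $|\lambda_q|<1$. Compactness of the unit sphere now gives, for all $z$,
\[
\mathcal F\ge c\left(|z_k|^2-\tfrac12\|z\|_2^2\right)\left(\|z\|_2^2-|z_k|^2\right).
\]
The bound $\mathcal F\le C\sum_{k\ne k'}|z_k|^2|z_{k'}|^2$ is immediate. By the same compactness argument, it can be reversed when all momenta are regular.

We take Husimi averages of these inequalities. Operator ordering costs $O(N)$. The impurity changes each $D_x(s)$ by at most $C\varepsilon N$ in norm. As quadratic forms on $\Sk$, with $m=m_k$, we obtain
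\begin{equation}\label{coer}
cN(m-C\Lambda)\le W\le CN(m+\Lambda).
\end{equation}
For $\Phi\notin2\pi\mathbb Z$, Eq.~\eqref{coer} holds on the whole Hilbert space with $m=\min_km_k$.

\emph{Step 2: localization.} Let $\psi$ be $\Psi_k$, or a true ground state if $\Phi\notin2\pi\mathbb Z$. Its energy $\mathcal E=\av W$ is at most $CN\Lambda$. Put $\xi=e^{\alpha m}\psi$, and let $\xi_m$ be its component with a given $m$. The eigenvalue equation gives
\[
\langle\xi|W-\mathcal E|\xi\rangle=-\sum_{m,m'}[\cosh\alpha(m-m')-1]\,\langle\xi_m|W|\xi_{m'}\rangle .
\]
Only terms with $|m-m'|\le2$ occur. By $W\ge0$, the Cauchy-Schwarz inequality and \eqref{coer}, the right-hand side is at most $C\alpha^2N\langle\xi|m+\Lambda|\xi\rangle$.

For a small fixed $\alpha$, the lower bound in \eqref{coer} then gives $\langle\xi|m|\xi\rangle\le C\Lambda\|\xi\|^2$. At least half of $\|\xi\|^2$ therefore comes from $m\le2C\Lambda$, so that
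\begin{equation}\label{agmon}
\av{e^{2\alpha m}}\le e^{C\Lambda}.
\end{equation}
In particular $\av{m^2}\le C\Lambda^2$. If $\varepsilon_0$ is small, the weight of $m\ge N/4-2$ is at most $e^{-cN}$.

\emph{Step 3: oscillators.} Label states by the occupations of the modes other than $k$, so that $a_k^\dagger a_{k+q}$ becomes $\sqrt{N-m}\,b_q$. With $\rho_q(s)=\sum_xe^{iqx}D_x(s)$ we have $W=L^{-1}\sum_{q\ne0}\int d\mu\,\rho_q^\dagger\rho_q$.

The impurity adds $-(2\varepsilon/L)e^{iq(r+1/2)}\cos(p+q/2)$ to $K_{k+q,k}$. Expanding $e^{isK}$ to first order in $\varepsilon$ gives $N^{-1/2}\rho_q=\ell_q+\mathcal R_q$, where
\begin{align*}
\ell_q(s)&=e^{is\Omega_+}b_q+e^{is\Omega_-}b_{-q}^\dagger+\varepsilon\sqrt N\,d_q(s),\\
d_q(s)&=-\frac2Le^{iq(r+1/2)}\sum_\pm\pm\cos(p\pm\tfrac q2)\,\frac{e^{is\Omega_\pm}-1}{\Omega_\pm}.
\end{align*}
The remainder and its $\phi$ derivative obey
\[
\|\mathcal R_q\psi\|\le C\left\|\left[N^{-1/2}(m+1)+\varepsilon\sqrt{m+1}+\varepsilon^2\sqrt N\right]\psi\right\| .
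\]
When $\av{m^2}\le C\Lambda^2$, this is $O(\delta\sqrt\Lambda)$, while $\|\ell_q\psi\|=O(\sqrt\Lambda)$. Put $\mathbb H=\sum_{q\ne0}\int d\mu\,\ell_q^\dagger\ell_q$. For such states,
\begin{equation}\label{approx}
\av W/n=\av{\mathbb H}+O(\delta\Lambda),\qquad
\av{\partial_\phi W}/n=\av{\partial_p\mathbb H}+O(\delta\Lambda).
\end{equation}

Project $d_q$, in $L^2(\mu)$, on the span of $e^{is\Omega_+}$ and $e^{is\Omega_-}$. Shifting $b_q$ and $b_{-q}^\dagger$ by constants removes this projection. The shifts for $q$ and $-q$ are compatible because $\ell_{-q}=\ell_q^\dagger$. The orthogonal part is analytic in $p$ and $\kappa$, and it comes only from the constant term of $d_q$, which equals
\[
\frac8L\,e^{iq(r+1/2)}\,\frac{\sin(q/2)\sin q}{\Omega_+\Omega_-}.
\]
The squared distance of the function $1$ from the span is $\Gamma_q$. In the shifted variables, therefore,
\begin{equation}\label{bog}
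\mathbb H=\sum_{q\ne0}\left[b_q^\dagger b_q+b_qb_q^\dagger+\lambda_q(b_qb_{-q}+b_q^\dagger b_{-q}^\dagger)\right]+\varepsilon^2n\,g(p).
\end{equation}

The normal frequencies are $2\sqrt{1-\lambda_q^2}$ and the lowest eigenvalue is $\Sigma(p)$. The ground state is a Gaussian displaced by $O(\varepsilon\sqrt N)$, so it also obeys \eqref{agmon} for small $\alpha$. Its projection on $\Sk$ is a trial state that gives the upper bound on the energy in \eqref{WI}. Equation \eqref{approx}, applied to $\Psi_k$, gives the lower bound.

It also shows that $\Psi_k$ contains on average $\bar m=O(\delta\Lambda)$ normal-mode quanta. In terms of the normal modes, $\partial_p\mathbb H$ has quadratic coefficients $O(1)$ and linear coefficients $O(\sqrt\Lambda)$. Its vacuum expectation value is $\Sigma'(p)$ by the Hellmann-Feynman theorem. Hence
\[
|\av{\partial_p\mathbb H}-\Sigma'(p)|\le C(\bar m+\sqrt{\Lambda\bar m})=O(\delta^{1/2}\Lambda),
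\]
which is the current in \eqref{WI}.

\emph{Step 4: the ground state.} Let $\Phi\notin2\pi\mathbb Z$. By \eqref{agmon}, a ground state is the sum of its components in the $\Sk$, up to an exponentially small vector. Neither $W$ nor $I$ connects different $\Sk$. Applying \eqref{approx} to each component gives the formula for $\W$. Under the last hypothesis, the components other than $k$ and $k+\pi$ have weight $O(\delta)$. The two remaining ones contain $O(\delta\Lambda)$ quanta, so the estimate of Step 3 applies. $\square$

We now evaluate the result in two regimes.

\emph{Nearly clean ring, $\varepsilon^2n\to0$.} Let $L\ge16\kappa$ and $0<|\Phi|<\pi$. The momenta $\pm\pi/2$ have the smallest $|\cos p|$, and for them the argument of $\Jz$ in $\lambda_q$ is at most $\pi/2$ in modulus. The function $\Jz$ decreases up to its first zero. Beyond that zero $|\Jz|<0.41$, whereas $\Jz(\pi/2)>0.47$. So this pair strictly minimizes every term of $\sigma$, and the ground-state current obeys
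\begin{equation}\label{CPR}
\lim_{n\to\infty}\frac{\av I}{n}=\frac U{2L}\,\frac{d}{d\phi}\sum_{q\ne0}\sqrt{1-\Jz^2\big(8\kappa\sin\phi\,\sin^2\tfrac q2\big)} .
\end{equation}
Using $\sqrt{1-\Jz^2(y)}=|y|[1+O(y^2)]/\sqrt2$ and $\sum_q\sin^2(q/2)=L/2$, the limit equals
\begin{equation}\label{square}
\sqrt2\,U\kappa\;\mathrm{sgn}(\Phi)\left[1+O\big((1+\kappa^2)/L^2\big)\right].
\end{equation}
At high density the near-sinusoid of Ref.~\cite{MCS} is thus replaced by a square wave. This current comes entirely from zero-point motion.

\emph{Fixed weak link.} Now $g$ dominates at large $n$. The series of $\Jz$ gives
\[
\frac{\Gamma_q}{\Omega_+^2\Omega_-^2}=\frac{\kappa^4}{32}+\kappa^6\left[\frac{(\Omega_+-\Omega_-)^2}{384}-\frac{5(\Omega_++\Omega_-)^2}{4608}\right]+O(\kappa^8).
\]
Here $\Omega_+-\Omega_-=-8\sin^2(q/2)\cos p$ and $\Omega_++\Omega_-=-4\sin q\sin p$. Hence
\begin{equation}\label{gprime}
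g'(p)=-c_L\kappa^6\sin2p+O(\kappa^8),\qquad c_L>0 .
\end{equation}
By analyticity in $\kappa$, for each $p\notin(\pi/2)\mathbb Z$ we have $g'(p)\ne0$ except at isolated values of $\kappa$.

Outside such a set, $g$ is a nonconstant analytic function between consecutive zeros of $\cos p$. So $\min_kg(k+\phi)$ depends on the flux. By Theorem \ref{th:current}, the Hess-Fairbank effect then holds for every sufficiently small fixed $\varepsilon>0$ and all large $n$. The energy varies with the flux by an amount of order $U\varepsilon^2n^2$.

\subsection{Density dependence and superfluid fraction}

The jump in \eqref{square} at zero flux reflects the vanishing of all frequencies in \eqref{bog} at $p=\pm\pi/2$. It is resolved on the scale $\phi=\varphi n^{-1/3}$.

Let $\mathbb V$ be the space of real vectors $y$ with $\sum_xy_x=0$, and let $(\Delta y)_x=y_{x+1}+y_{x-1}-2y_x$. With $R(s)$ from \eqref{R}, define the vector
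\begin{equation}
F_s(y)=R(-s)\big[(R(s)y)^2\big]-\|y\|_2^2/L+2s\varphi\,\Delta y\;\in\mathbb V ,
\end{equation}
where the square is taken site by site and the scalar is subtracted from each component. Let $\bar F=\int F_s\,d\mu$. On $L^2(\mathbb V)$ define
\begin{equation}\label{Q}
\mathcal Q_\varphi=-\partial_y^2+\int d\mu(s)\,\|F_s(y)-\bar F(y)\|_2^2 .
\end{equation}
At $\varphi=0$ the potential is a homogeneous quartic. To leading order in $\kappa$ it is $(\kappa^2/2)\sum_x(v_x^2-v_{x-1}^2)^2$, with $v_x=y_{x+1}-y_x-\varphi$.

\begin{theorem}\label{th:quartic}
Fix $L$ and $\varphi$, and let $\varepsilon=0$. The operator $\mathcal Q_\varphi$ has a discrete spectrum $e_0<e_1\le\dots$. As $n\to\infty$, the ordered eigenvalues of $n^{-2/3}W$ at $\phi=\varphi n^{-1/3}$ converge to $e_0,e_0,e_1,e_1,\dots$. Moreover,
\begin{equation}\label{e0}
e_0(\varphi)-e_0(0)\ge L(c|\varphi|-C),
\end{equation}
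with $c$ and $C$ depending only on $\kappa$.
\end{theorem}

\emph{Proof.} We treat the branch $\pi/2$, with $m=m_{\pi/2}$. The other branch is its image under $\Pi$. Write $\tilde a_x=L^{-1/2}a_{\pi/2}+b_x$. The Fock space of the $b_x$ is $L^2(\mathbb V)$, with $b=\frac i2n^{-1/6}\partial_y+in^{1/6}y$. In the representation of Step 3,
\begin{gather}
D_x(s)=\frac{\sqrt{N-m}\;b_x(s)+\mathrm{H.c.}}{\sqrt L}+b_x^\dagger(s)b_x(s)-\frac mL,\label{Dx}\\
b(s)=R(s\cos\phi)\,e^{-is\sin\phi\,\Delta}\,b .\nonumber
\end{gather}

\emph{Upper bound.} Take a fixed $\chi\in C_c^\infty(\mathbb V)$. Since $\|m^j\chi\|\le C_jn^{j/3}$, its projection $\chi_n$ on $m\le N/4$ differs from it by less than any power of $1/n$. Expanding \eqref{Dx} gives, in norm and uniformly in $s$,
\begin{equation}\label{limit}
n^{-1/3}D_x(s)\chi_n\to\big[R(s)(i\partial_y+F_s)\big]_x\chi .
\end{equation}
So $n^{-2/3}\av W$ tends to
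\[
\mathfrak q(\chi)=\int d\mu\,\|(i\partial_y+F_s)\chi\|^2=\|(i\partial_y+\bar F)\chi\|^2+\int d\mu\,\|(F_s-\bar F)\chi\|^2 .
\]

The vector $\bar F$ is the gradient on $\mathbb V$ of $\Theta=\frac13\int d\mu\sum_x(R(s)y)_x^3$. The substitution $\chi\to e^{i\Theta}\chi$ removes it and turns $\mathfrak q$ into the quadratic form of \eqref{Q}. For a nonnegative polynomial potential, $C_c^\infty$ is a form core \cite{RS}. Since $W$ does not connect the two branches, the min-max principle gives the upper bounds on the eigenvalues.

Apply the second inequality in \eqref{cons} to $\chi_n$, using $n^{1/3}\|y\|_2^2\le m+L/2$. In the limit this gives $\mathcal Q_\varphi\ge c\|y\|_2$. Together with $\mathcal Q_\varphi\ge-\partial_y^2$, it implies a discrete spectrum. The lowest eigenvalue of such a Schr\"odinger operator is simple \cite{RS}.

\emph{Compactness.} Let $\psi_n$ be unit vectors with $\av W\le Cn^{2/3}$. By \eqref{cons}, $\av{\sqrt{m_*}}\le Cn^{1/6}$. Let $\Upsilon_M$ be the function of $m$ that equals 1 for $m\le Mn^{1/3}$ and falls linearly to 0 at $2Mn^{1/3}$. This cutoff and its image under $\Pi$ retain all but $O(M^{-1/2})$ of the weight of $\psi_n$.

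The part of $D_x(s)$ that changes $m$ does so by one unit and has size $O(\sqrt{N(m+1)})$. Hence $\|[D_x(s),\Upsilon_M]\|\le Cn^{1/3}M^{-1/2}$. On the range of $\Upsilon_M$, multiplication by $y$ is bounded by $C\sqrt M$. There Eq.~\eqref{Dx} also gives
\[
n^{-1/3}D_x(s)=[R(s)\,i\partial_y]_x+O(M).
\]
So $\partial_y\Upsilon_M\psi_n$ and $y\Upsilon_M\psi_n$ are bounded for each $M$. By Rellich's theorem and a diagonal argument, the two branch components of $\psi_n$ converge along a subsequence. Their limits obey $\|\psi^+\|^2+\|\psi^-\|^2=1$.

\emph{Lower bound.} Pair $n^{-1/3}D_x(s)\psi_n$ with test functions in both branches, and move $D_x(s)$ onto the test functions. Equation \eqref{limit} and the Cauchy-Schwarz inequality then give
\[
\liminf n^{-2/3}\langle\psi_n|W|\psi_n\rangle\ge\mathfrak q(\psi^+)+\mathfrak q(\psi^-).
\]
Apply this to the lowest $j$ eigenvectors of $W$ and to their linear combinations. Their limits are orthonormal, so the min-max principle gives the lower bounds. Finally, \eqref{e0} follows from \eqref{cons} and Theorem \ref{th:bulk}(a). $\square$

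This settles the density dependence at large $n$. The levels come in doublets, and the excitation energies above the lowest doublet scale as $Un^{2/3}$. The finite-twist form of the superfluid fraction of Ref.~\cite{MCS} is
\begin{equation}
f_s(\phi)=\frac{E(L\phi)-E(0)}{JN\phi^2}=\frac{Un^{1/3}}{2JL}\left[\frac{e_0(\varphi)-e_0(0)}{\varphi^2}+o(1)\right].
\end{equation}
By \eqref{e0}, the limit of the bracket is positive once $|\varphi|$ exceeds a threshold independent of $L$. The corresponding stiffness, $2Jnf_s$, grows as $n^{4/3}$. In the undriven model it is linear in $n$.

\section{Metastability of supercurrents}\label{sec:meta}

The states $\Psi_k$ are natural candidates for supercurrents. They are not eigenstates of $H$, but they are exponentially close to being stationary.

\begin{theorem}\label{th:life}
Fix $L$, $\kappa$ and the flux, which may be zero, and let $k$ be regular. There are $c,\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$, all large $N$ and all times $t$,
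\begin{equation}
\big\|e^{-iHt}\Psi_k-e^{-iE_kt}\Psi_k\big\|\le U|t|\,e^{-cN},
\end{equation}
where $E_k$ is the mean energy of $\Psi_k$. The current keeps the value \eqref{WI}, up to an exponentially small change, for $|t|\le U^{-1}e^{cN/2}$.
\end{theorem}

\emph{Proof.} The vector $(H-E_k)\Psi_k$ is orthogonal to $\Sk$. Since $H$ changes $m_k$ by at most two, only the components of $\Psi_k$ with $m_k>N/4-2$ contribute to it. By \eqref{agmon} these are exponentially small, while $\|H\|\le CUN^2$. So $\|(H-E_k)\Psi_k\|\le Ue^{-cN}$, and Duhamel's formula gives the bound. The statement about the current follows from $\|I\|\le CUN^2$. $\square$

It remains to check that these states carry a current at zero flux.

For $\varepsilon^2n\to0$, take $k=\pi/2+2\pi/L$ with $L\ge\max(8,21\kappa)$. All the Bessel arguments in $\sigma(k)$ then lie below the first zero of $\Jz$, so $\sigma'(k)>0$. The current is $Un\sigma'(k)/2L$ to leading order, which is close to $\sqrt2\,U\kappa n$ on a long ring. The energy exceeds that of the ground state by an amount of order $Un$, so the state is out of equilibrium.

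For a small fixed $\varepsilon>0$, take any allowed $k\notin(\pi/2)\mathbb Z$. By \eqref{gprime}, $g'(k)\ne0$ except at isolated values of $\kappa$. At large $n$ the current is then $U\varepsilon^2n^2g'(k)/2L$, with relative error $O(\sqrt\varepsilon)$.

\section{Conclusions}\label{sec:concl}

At high density the KDBH ring meets both of Leggett's criteria for superfluidity. Its ground state responds to a flux, and its current-carrying states resist a weak link for a time exponential in $N$. These statements hold for every driving amplitude when $\varepsilon^2n\to0$, with the conditions on $L$ given above. For a small fixed weak link they hold outside a discrete set of amplitudes.

The phase rigidity arises because the densities at different instants of the drive do not commute. This gives a correlation energy of order $n^{2/3}$ per site and selects the momenta $\pm\pi/2$, uniformly in the ring size. On a finite ring it produces a square-wave current, whose jump at zero flux is governed by the quartic operator \eqref{Q}.

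The results have limits. They concern the high-frequency Hamiltonian, and the threshold density is not optimized, so they do not cover the unit filling studied numerically. Lemma \ref{lem:ring} and Theorem \ref{th:bulk}(a,b) survive the limit $L\to\infty$ at fixed density. Theorem \ref{th:HF} is informative for $L$ up to order $n^{1/3}$, and Theorems \ref{th:current}--\ref{th:life} keep $L$ fixed. We have not proved a nonzero Drude weight or an acoustic mode in the thermodynamic limit, nor determined the sign of $e_0''(0)$. The operator \eqref{Q} contains no parameter other than $\kappa$, $L$ and the scaled flux, and it offers a starting point for these questions.

\begin{thebibliography}{99}
\bibitem{Julku} A. Julku, G. M. Bruun, and P. T\"orm\"a, Phys. Rev. Lett. \textbf{127}, 170404 (2021).
\bibitem{Huhtinen} K.-E. Huhtinen, M. D\"urrnagel, V. Peri, and S. D. Huber, arXiv:2603.08791.
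\bibitem{P18} G. Pieplow, F. Sols, and C. E. Creffield, New J. Phys. \textbf{20}, 073045 (2018).
\bibitem{P19} G. Pieplow, C. E. Creffield, and F. Sols, \emph{Protected cat states from kinetic driving of a boson gas}, arXiv:1905.13596.
\bibitem{M21} J. Mateos, G. Pieplow, C. Creffield, and F. Sols, \emph{Cat states in a driven superfluid: role of signal shape and switching protocol}, arXiv:2005.05181.
\bibitem{MCS} J. Mateos, C. Creffield, and F. Sols, \emph{Superfluidity from correlations in driven boson systems}, arXiv:2212.12881.
\bibitem{M24} J. Mateos, F. Sols, and C. Creffield, \emph{Spectral statistics of driven Bose-Hubbard models}, arXiv:2306.09785.
\bibitem{DS} B. Dou\c cot and P. Simon, \emph{A semi-classical analysis of order from disorder}, arXiv:cond-mat/9802212.
\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, arXiv:1211.2778.
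\bibitem{NS} P. T. Nam and R. Seiringer, \emph{Collective excitations of Bose gases in the mean-field regime}, arXiv:1402.1153.
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{DV} S. Dusuel and J. Vidal, Phys. Rev. Lett. \textbf{93}, 237204 (2004).
\bibitem{BS} R. S. Bondurant and J. H. Shapiro, Phys. Rev. D \textbf{30}, 2548 (1984).
\bibitem{Simon} B. Simon, Ann. Phys. (N.Y.) \textbf{146}, 209 (1983).
\bibitem{Del} A. Deleporte, \emph{Low-energy spectrum of Toeplitz operators with a miniwell}, arXiv:1610.05902.
\bibitem{Leggett} A. J. Leggett, \emph{Quantum Liquids} (Oxford University Press, 2006).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. II and IV (Academic Press, 1975 and 1978).
\end{thebibliography}

\end{document}
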